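# A short proof of the Dajczer–Tojeiro classification of warped products in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dajczer and Tojeiro classified locally the isometric immersions in codimension two of a warped product $L^p\times_\rho M^n$, $n\ge3$, into a space form $\mathbb Q_c$, when the warped product has no point of constant curvature $c$. We give a short proof of their full theorem. The pointwise analysis reduces to Cartan's lemma applied to one identity between bivectors. Compositions are constructed as envelopes of hyperplanes, and the exceptional case follows from one form of the Codazzi equation. We also give an explicit example of the exceptional case.

## 1. The theorem and what is new

Let $\mathbb Q_c^\ell$ be the simply connected space form of curvature $c$. A submanifold is *spherical* if it is totally umbilical with parallel mean curvature vector. A *warped product representation* [8] is an isometry
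$$\Psi\colon D^{\ell-m}\times_\sigma\mathbb Q^m_{\tilde c}\to\mathbb Q^\ell_c$$
onto an open subset, where $\mathbb Q^m_{\tilde c}$ is a complete spherical submanifold and $D^{\ell-m}$ is open in a totally geodesic submanifold. Given isometric immersions $h_1\colon L\to D^{\ell-m}$ and $h_2\colon M\to\mathbb Q^m_{\tilde c}$, the map
$$\Psi\circ(h_1\times h_2)\colon L\times_{\sigma\circ h_1}M\to\mathbb Q_c^\ell$$
is a *warped product of isometric immersions*. As usual, a constant factor may be moved between a warping function and the metric of the fibre.

**Theorem** (Dajczer–Tojeiro [4, Theorem 14]). *Let $N=L^p\times_\rho M^n$, with $p\geq 1$ and $n\ge3$, have no point at which all sectional curvatures equal $c$. Let $f\colon N\to\mathbb Q_c^{p+n+2}$ be an isometric immersion. Then each point of an open dense subset of $N$ has a product neighbourhood $U=L_0\times M_0$ on which one of the following holds.*

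**(i)** *$f|_U$ is a warped product of isometric immersions, for a representation $D^{p+k_1}\times_\sigma\mathbb Q_{\tilde c}^{n+k_2}\to\mathbb Q_c^{p+n+2}$ with $k_1+k_2=2$.*

**(ii)** *$f|_U=H\circ g$. Here $g$ is a warped product of isometric immersions, for a representation $D^{p+k_1}\times_\sigma\mathbb Q_{\tilde c}^{n+k_2}\to\mathbb Q_c^{p+n+1}$ with $k_1+k_2=1$, and $H$ is an isometric immersion into $\mathbb Q_c^{p+n+2}$ of an open subset of $\mathbb Q_c^{p+n+1}$ containing $g(U)$.*

**(iii)** *There are open intervals $I,J$ and splittings*
$$L_0=L'\times_{\rho_1}I,\qquad M_0=J\times_{\rho_2}M',\qquad U=L'\times_{\rho_1}\big((I\times_{\rho_3}J)\times_{\bar\rho}M'\big),$$
*with $\rho=\rho_1\rho_3$ and $\bar\rho=\rho_3\rho_2$. There are representations*
$$\Psi_1\colon D^{p-1}\times_{\sigma_1}\mathbb Q_{\tilde c}^{n+3}\to\mathbb Q_c^{p+n+2},\qquad \Psi_2\colon D^4\times_{\sigma_2}\mathbb Q_{\bar c}^{n-1}\to\mathbb Q_{\tilde c}^{n+3},$$
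*isometries $i_1$ of $L'$ and $i_2$ of $M'$ onto open subsets of $D^{p-1}$ and $\mathbb Q_{\bar c}^{n-1}$, and an isometric immersion $g\colon I\times_{\rho_3}J\to D^4$, such that $\rho_1=\sigma_1\circ i_1$, $\bar\rho=\sigma_2\circ g$ and*
$$f|_U=\Psi_1\circ\big(i_1\times(\Psi_2\circ(g\times i_2))\big).$$
*If $p\ge2$, then $L_0$ has constant curvature $c$. If $p=1$, then $L'$ is a point and $\Psi_1$ is the identity.*

### Previous work

Moore [7] proved the basic splitting criterion for immersions of Riemannian products, and Nölker [8] extended it to warped products. Dajczer and Vlachos [5] treated higher codimension under bounds on the $s$-nullities, which exclude the exceptional cases above. Later work, such as [1, 2], quotes the Theorem. To our knowledge, the proof in [4] is the only previous one.

### What is new

Our contribution is a simpler proof. The three alternatives, and the corresponding shapes of the second fundamental form, are due to [4]. We replace each of the three parts of its argument.

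| Part | Proof in [4] | Proof here |
|---|---|---|
| Pointwise structure | Lemmas 20 and 21, Proposition 25, and a separate section excluding "type $C$" with the help of Cartan's theorem on flat bilinear forms | One lemma, with no separate treatment of type $C$ |
| Case (ii) | Two Codazzi computations and the composition theorem of [3] | One line of Codazzi and the implicit function theorem |
| Case (iii) | Eight components of the Codazzi equation, Hiepko's decomposition theorem, and spherical hull computations based on Yau's reduction theorem | One identity, local coordinates and a dimension count |

Beyond textbook facts we use only Nölker's theorem, which is also the starting point of [4]. No result of [3] or [4] is used. Part of the saving comes from using the curvature hypothesis from the outset, whereas some auxiliary results of [4] also cover points of curvature $c$.

The proof occupies Sections 3–5. Section 6 contains complements, including an example asked for in [4].

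## 2. Standard facts

Let $\mathcal H$ and $\mathcal V$ be the horizontal and vertical distributions of $N$, tangent to $L$ and $M$. The letters $Y,Z$ denote horizontal vectors, $V,W$ vertical ones, and $E,F$ arbitrary ones. A subbundle used as a subscript denotes orthogonal projection. We shrink neighbourhoods without comment.

**Warped products** [9, Chapter 7]. The derivative $\nabla_Y$ preserves $\mathcal H$ and $\mathcal V$, and
$$(\nabla_VW)_{\mathcal H}=\langle V,W\rangle\eta,\qquad \eta=-\operatorname{grad}\log\rho. \tag{1}$$
For lifts of vector fields on the factors, $\nabla_YV=\nabla_VY=Y(\log\rho)V$. Expanding in a frame of lifts gives two criteria:

- a horizontal field $X$ is a lift if $(\nabla_VX)_{\mathcal H}=0$ for all $V$;
- for a vertical field $e$, the field $\rho e$ is a lift if $\nabla_Ye=0$ for all $Y$.

Let $\mathcal R$ be the curvature operator on $\Lambda^2TN$ minus $c$ times the identity. The hypothesis of the Theorem says that $\mathcal R$ vanishes nowhere. This operator preserves $\Lambda^2\mathcal H$ and $\Lambda^2\mathcal V$, and
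$$\mathcal R(Y\wedge V)=SY\wedge V,\qquad S=-\rho^{-1}\operatorname{Hess}^L\rho-c\,\mathrm{Id}\colon\mathcal H\to\mathcal H .$$

**Gauss and Codazzi equations.** Let $\alpha$ be the second fundamental form of $f$. For an orthonormal normal frame $\xi,\nu$, let $A,B$ be the respective shape operators, and put $\omega(E)=\langle\nabla^\perp_E\xi,\nu\rangle$. The Gauss equation is
$$\mathcal R(E\wedge F)=AE\wedge AF+BE\wedge BF.$$
In particular,
$$\boxed{AY\wedge AV+BY\wedge BV=SY\wedge V.} \tag{2}$$
The Codazzi equations are
$$\begin{aligned}(\nabla_EA)F-(\nabla_FA)E&=\omega(E)BF-\omega(F)BE,\\ (\nabla_EB)F-(\nabla_FB)E&=\omega(F)AE-\omega(E)AF.\end{aligned} \tag{3}$$
We also use the classical fact that a connected totally umbilical submanifold of dimension at least two in a space form lies in a complete spherical submanifold of the same dimension.

**Cartan's lemma.** If $u_1,u_2$ are independent and $u_1\wedge v_1+u_2\wedge v_2=0$, then $v_1,v_2\in\operatorname{span}\{u_1,u_2\}$. To see this, wedge the equation with $u_2$ and with $u_1$.

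Call $\alpha$ *adapted* if $\alpha(\mathcal H,\mathcal V)=0$. Call a shape operator *adapted* if it preserves $\mathcal H$, or equivalently $\mathcal V$.

**Nölker's theorem** [8]. *Let $f\colon L\times_\rho M\to\mathbb Q^\ell_c$ be an isometric immersion of a connected warped product with adapted second fundamental form. Fix $(\bar y,\bar x)$ and normalize $\rho(\bar y)=1$. Then $f=\Psi\circ(h_1\times h_2)$ is a warped product of isometric immersions, where $h_1=f(\cdot,\bar x)$, $h_2=f(\bar y,\cdot)$, and $\mathbb Q^m_{\tilde c}$ is the smallest complete spherical submanifold containing $h_2(M)$.*

## 3. The Gauss equation

**Lemma 1.** *At a point where $\alpha$ is not adapted, there is an orthonormal normal basis $\xi,\nu$ such that $B$ is adapted and one of the following holds.*

**(a)** *$A$ has rank one, and the form $\langle B\,\cdot,\cdot\rangle$ has rank at least two on $\ker A$.*

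**(b)** *There are orthogonal splittings $\mathcal H=\mathcal H'\oplus\mathbb RX$ and $\mathcal V=\mathbb Re\oplus\mathcal V'$, with $|X|=|e|=1$, and nonzero numbers $\lambda,\beta,b,\kappa$ such that*
$$\operatorname{im}A=\operatorname{span}\{X,e\},\qquad \langle AX,e\rangle=\lambda,\qquad S=bB|_{\mathcal H},$$
$$B|_{\mathcal H'}=0,\qquad BX=\beta X,\qquad Be=(b+\kappa)e,\qquad B|_{\mathcal V'}=b\,\mathrm{Id}.$$

*Proof.* The space $P_Y=\operatorname{span}\{AY,BY\}$ does not depend on the normal basis. Since $\alpha$ is not adapted, $P_Y\not\subset\mathcal H$ for all $Y$ outside a proper subspace of $\mathcal H$.

**Case $S=0$.** We prove (a) without using $n\geq3$, so $\mathcal H$ and $\mathcal V$ play symmetric roles. We may therefore assume that $\mathcal R\ne0$ on $\Lambda^2\mathcal H$. Choose $Y,Z$ with $P_Y,P_Z\not\subset\mathcal H$ and
$$0\ne\mathcal R(Y\wedge Z)=AY\wedge AZ+BY\wedge BZ\in\Lambda^2\mathcal H .$$
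A nonzero element of $\Lambda^2\mathcal H$ cannot be written as $u\wedge v$ with $u\notin\mathcal H$. Hence neither $P_Y$ nor $P_Z$ is a line, and these two planes are distinct.

By (2) and Cartan's lemma, the nonzero space $A\mathcal V+B\mathcal V$ lies in $P_Y\cap P_Z$, so it is a line in $P_Y$. Rotate the normal basis so that $AY$ spans this line. Then (2) gives $BY\wedge BV=0$. As $BV\in\mathbb R\,AY$, we get $B\mathcal V=0$.

Thus $B$ is adapted. Equation (2) now says that every vector of $A\mathcal H$ is parallel to every vector of $A\mathcal V$, so $A$ has rank one. Since $\mathcal R\ne0$, the rank of $B$ is at least two. Finally, $\ker A$ and $\mathcal V\subset\ker B$ together span the tangent space. Restricting the form $\langle B\,\cdot,\cdot\rangle$ to $\ker A$ therefore does not change its rank. This is (a).

**Case $S\neq0$.** Choose $Z$ with $\langle SZ,Z\rangle\ne0$ and $P:=P_Z\not\subset\mathcal H$. By (2), $SZ\wedge V$ vanishes modulo $P$ for all $V$. If $SZ\notin P$, it follows that
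$$\mathcal V\oplus\mathbb R\,SZ\subset P+\mathbb R\,SZ,$$
which is impossible because $n\ge3$. So $SZ\in P$, and we rotate the normal basis to get $SZ=bBZ$ with $b\neq0$.

Now $BZ$ is horizontal, so $AZ$ is not. Let $e$ be a unit vector along the vertical part of $AZ$, and put
$$\mathcal V'=\mathcal V\cap e^\perp=\mathcal V\cap P^\perp .$$
We have $\langle AZ,e\rangle\neq0$, $\langle BZ,e\rangle=0$ and $\langle BZ,Z\rangle\ne0$. Hence $P$ is a plane, and no nonzero vector of $P$ is orthogonal to both $e$ and $Z$.

For $Y=Z$, equation (2) reads
$$AZ\wedge AV+BZ\wedge(B-b)V=0.$$
By Cartan's lemma, $C\mathcal V\subset P$ for $C=A$ and for $C=B-b$. If $V\in\mathcal V'$, then
$$\langle CV,e\rangle=\langle V,Ce\rangle=0,\qquad\langle CV,Z\rangle=\langle V,CZ\rangle=0,$$
so $CV=0$. Thus $A=0$ and $B=b\,\mathrm{Id}$ on $\mathcal V'$.

For $V\in\mathcal V'$, equation (2) becomes $(bBY-SY)\wedge V=0$. Since $\dim\mathcal V'\ge2$, we get $S=bB|_{\mathcal H}$. So $B$ preserves $\mathcal H$ and $\mathcal V'$. It is therefore adapted, and $Be=(b+\kappa)e$ for some $\kappa$. What remains of (2) is
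$$AY\wedge Ae+\kappa\,BY\wedge e=0. \tag{4}$$
Note that $Ae$ is not vertical, since $\langle Ae,Z\rangle\neq0$.

If $\kappa=0$, then (4) shows that $A$ has rank one. As $B=b\,\mathrm{Id}$ on $\mathcal V'\subset\ker A$, we have (a).

If $\kappa\ne0$, then $e=\kappa^{-1}(B-b)e\in P$. Hence
$$P=\operatorname{span}\{Ae,e\}=\operatorname{span}\{X,e\},\qquad X=BZ/|BZ|,$$
and $\langle Ae,X\rangle\neq0$. Cartan's lemma applied to (4) gives $AY,BY\in P$ for all $Y$. Thus $B\mathcal H=P\cap\mathcal H=\mathbb RX$ and $\operatorname{im}A\subset P$. The last inclusion is an equality, because $AZ\wedge Ae\neq0$ by (4). This is (b). ∎

### Reduction of the Theorem

Let $N_0$ be the closed set where $\alpha$ is adapted. Off $N_0$, Lemma 1 shows that $\alpha(\mathcal H,\mathcal V)$ spans the line $\mathbb R\xi$. So $\xi$ and $\nu$ are unique up to sign and can locally be chosen smooth.

Let $N_1$ and $N_2$ be the subsets of $N\setminus N_0$ where $A$ has rank one and two, that is, where (a) and (b) hold. The set $N_2$ is open. A nonempty open set disjoint from $N_2$ either lies in $N_0$ or meets $N_1$ in a nonempty open set. Therefore
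$$\operatorname{int}N_0\ \cup\ \operatorname{int}N_1\ \cup\ N_2$$
is open and dense. Nölker's theorem gives (i) on $\operatorname{int}N_0$. The next two propositions complete the proof.

## 4. Rank one: an envelope of hyperplanes

**Proposition 2.** *Alternative (ii) holds near each point $z_0\in\operatorname{int}N_1$.*

*Proof.* Put $K=\ker A$. We begin with an observation that is standard in the study of compositions (compare [3, 6]). For sections $E,F,T$ of $K$ we have $\langle(\nabla_EA)F,T\rangle=0$, so (3) gives
$$\omega(E)\langle BF,T\rangle=\omega(F)\langle BE,T\rangle .$$
The form $\langle B\,\cdot,\cdot\rangle$ has rank at least two on $K$, and hence $\omega|_K=0$.

Regard $\mathbb Q=\mathbb Q_c^{p+n+2}$ as Euclidean space if $c=0$. Otherwise regard it as a component of the quadric $\langle q,q\rangle=1/c$ in Euclidean or Lorentzian space. The vector-valued function $\xi$ satisfies
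$$d\xi(E)=-f_*AE+\omega(E)\nu,$$
so $\ker d\xi=K$. By the rank theorem, locally $\xi=\gamma(t)$, where $\gamma$ is a curve of unit vectors and $t$ is a coordinate function on $N$ with $\ker dt=K$. The form $d\langle f,\xi\rangle=\langle f,d\xi\rangle$ also vanishes on $K$. Hence $\langle f,\xi\rangle=a(t)$ for a function $a$, which is zero if $c\ne0$.

We take the envelope of the totally geodesic hypersurfaces $\Phi(\cdot,s)=0$, where
$$\Phi(q,s)=\langle q,\gamma(s)\rangle-a(s),\qquad q\in\mathbb Q .$$
Differentiating $\Phi(f,t)=0$ and using $\langle df,\xi\rangle=0$ gives $\Phi_s(f,t)=0$. Differentiating again gives $\Phi_{ss}(f,t)\,dt=-\langle df,\gamma'(t)\rangle$. Therefore
$$\Phi_{ss}(f,t)\,dt(E)\,dt(F)=-\langle f_*E,d\xi(F)\rangle=\langle AE,F\rangle ,$$
and so $\Phi_{ss}(f,t)\neq0$.

By the implicit function theorem, near $(f(z_0),t(z_0))$ the equation $\Phi_s(q,s)=0$ has a unique solution $s=\tau(q)$, and $\tau$ is smooth. Uniqueness gives $\tau\circ f=t$. Put
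$$\phi(q)=\Phi(q,\tau(q)),\qquad\Sigma=\phi^{-1}(0).$$
Then $\phi\circ f=0$ and $d\phi=\langle\,\cdot\,,\gamma\circ\tau\rangle$. Along $\Sigma$ the unit vector $\gamma\circ\tau$ is tangent to $\mathbb Q$; for $c\ne0$ this is just the equation $\phi=0$. So $\Sigma$ is a smooth hypersurface of $\mathbb Q$ with unit normal $\gamma\circ\tau$, and it contains the image under $f$ of a neighbourhood of $z_0$.

This normal factors through a curve, so the shape operator of $\Sigma$ has rank at most one. By the Gauss equation, $\Sigma$ has constant curvature $c$. Let $H$ be an isometry from an open subset of $\mathbb Q_c^{p+n+1}$ onto a neighbourhood of $f(z_0)$ in $\Sigma$, and put $g=H^{-1}\circ f$.

Along $f$ the normal of $\Sigma$ is $\xi$. Hence the normal of $f$ within $\Sigma$ is $\nu$, and $g$ has shape operator $B$. Since $B$ is adapted, Nölker's theorem shows that $g$ is a warped product of isometric immersions. ∎

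## 5. Rank two: the second warped product structure

**Proposition 3.** *Alternative (iii) holds near each point of $N_2$.*

*Proof.* The data in Lemma 1(b) can locally be chosen smooth, because $\mathbb RX$ and $\mathbb Re$ are the projections of $\operatorname{im}A$ to $\mathcal H$ and $\mathcal V$. Since $b\neq0$,
$$\mathcal H'=\ker A\cap\ker B,\qquad \mathcal V'=\ker A\cap\ker(B-b).$$
Let $T$ be a section of $\mathcal H'$ or of $\mathcal V'$, and put $\mu=0$ or $\mu=b$ accordingly. Differentiating $AT=0$ and $BT=\mu T$ gives
$$(\nabla_EA)T=-A\nabla_ET,\qquad(\nabla_EB)T=E(\mu)T-(B-\mu)\nabla_ET .$$
Taking the inner product of (3) with $T$ therefore yields
$$\boxed{\langle\nabla_ET,CF\rangle=\langle\nabla_FT,CE\rangle\quad\text{for } C=A\text{ and }C=B-\mu.} \tag{5}$$
This holds for all $E,F$ if $T\in\mathcal H'$, and for all $E,F\perp T$ if $T\in\mathcal V'$.

**Step 1: the leaves of $\mathcal H'$ and $\mathcal V'$.** This is the classical argument for curvature distributions (compare [10]). For $E,T\in\mathcal H'$, equation (5) gives $C\nabla_ET=0$ for both operators $C$. So $\mathcal H'$ is totally geodesic.

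For orthogonal $E,T\in\mathcal V'$, the vector $C\nabla_ET$ is orthogonal to $T^\perp$ by (5), and to $T$ because $CT=0$. Hence $\nabla_ET\in\mathcal V'$. A bilinear form that vanishes on orthogonal pairs is a multiple of the metric. Together with (1), this gives a function $\varphi$ such that
$$(\nabla_ET)_{(\mathcal V')^\perp}=\langle E,T\rangle(\eta+\varphi e)\qquad\text{for all }E,T\in\mathcal V'. \tag{6}$$

Thus $\mathcal V'$ is integrable, and the restriction of $f$ to each leaf is totally umbilical, with mean curvature vector $\eta+\varphi e+b\nu$. As $n-1\ge2$, this vector is parallel in the normal bundle of the leaf in $\mathbb Q_c^{p+n+2}$. So is $e$, since $\nabla_Ee\in\mathcal V'$ and $\alpha(E,e)=0$ for $E\in\mathcal V'$. Their inner product $\varphi$ is therefore constant on each leaf.

**Step 2: the fields $X$ and $e$.** Equation (5) with $C=B-\mu$ gives
$$\begin{aligned}\beta\langle\nabla_VT,X\rangle&=\langle\nabla_XT,BV\rangle=0&&\text{for }T\in\mathcal H',\\ \kappa\langle\nabla_YT,e\rangle&=\langle\nabla_eT,(B-b)Y\rangle=0&&\text{for }T\in\mathcal V'.\end{aligned}$$
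The first line vanishes because $\nabla_XT$ is horizontal, and the second by (1). Hence $(\nabla_VX)_{\mathcal H}=0$ and $\nabla_Ye=0$. So $X$ and $\rho e$ are lifts, and the splittings of $\mathcal H$ and $\mathcal V$ come from splittings of $TL$ and $TM$.

Now take $C=A$, $E=X$ and $F=e$ in (5). Since $\nabla_Xe=0$ and $\nabla_eX\in\mathbb Re$, we get
$$\lambda\langle\nabla_XT,X\rangle=\lambda\langle\nabla_eT,e\rangle$$
for $T$ in either $\mathcal H'$ or $\mathcal V'$. In other words,
$$(\nabla_XX)_{\mathcal H'}=\eta_{\mathcal H'},\qquad(\nabla_ee)_{\mathcal V'}=0. \tag{7}$$

**Step 3: the metric.** If a unit vector field $u$ has integrable orthogonal complement, there are local coordinates $(x,s)$ in which $u=\partial_s/w$ and the metric is $k_s+w^2ds^2$. Here $k_s$ is the metric of the slice $s=\mathrm{const}$. Writing $\partial_i=\partial/\partial x_i$, we have
$$\langle\nabla_uu,\partial_i\rangle=-\partial_i\log w,\qquad \partial_sk_s(\partial_i,\partial_j)=-2w\langle\nabla_{\partial_i}\partial_j,u\rangle. \tag{8}$$

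Normalize $\rho=1$ at a base point and identify $M$ with the fibre over it. Apply (8) to $u=e$, calling the last coordinate $t$. By (7), $w$ depends only on $t$, so we may take $w=1$. By Step 1, $\partial_tk_t=-2\varphi(t)k_t$. Hence $k_t=\rho_2(t)^2k_0$, and locally $M=J\times_{\rho_2}M'$.

Next apply (8) to $u=X$ on $L$. By Step 1, $k_s$ is independent of $s$. By (7), $\partial_i\log w=\partial_i\log\rho$. Thus $\nabla_{\partial_i}\partial_s=(\partial_i\log\rho)\partial_s$. Since $S\partial_i=bB\partial_i=0$,
$$0=\operatorname{Hess}^L\rho\,(\partial_i,\partial_s)=\partial_i\partial_s\rho-(\partial_i\log\rho)\,\partial_s\rho=\rho\,\partial_i\partial_s\log\rho .$$
So $\rho=\rho_1(x)\rho_3(s)$. The quotient $w/\rho_1$ depends only on $s$, and we reparametrize $s$ to make $w=\rho_1$. Therefore, locally,
$$L=L'\times_{\rho_1}I,\qquad N=L'\times_{\rho_1}N',\qquad N'=(I\times_{\rho_3}J)\times_{\rho_3\rho_2}M' .$$

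Both $A$ and $B$ vanish on the hyperplane $\mathcal H'$ of $\mathcal H$, so $\mathcal R=0$ on $\Lambda^2\mathcal H$. As the horizontal leaves are totally geodesic, this part of $L$ has constant curvature $c$ if $p\ge2$.

**Step 4: the immersion.** If $p=1$, put $G=f$ and $\tilde c=c$. If $p\geq2$, Nölker's theorem applies to $L'\times_{\rho_1}N'$, because $\alpha(\mathcal H',\cdot)=0$. It gives
$$f=\Psi_1\circ(i_1\times G),\qquad i_1\colon L'\to D^d,\qquad G\colon N'\to\mathbb Q_{\tilde c}^{p+n+2-d},\qquad\rho_1=\sigma_1\circ i_1 .$$

Suppose $d>p-1$. A unit normal of $i_1$ then gives a unit normal of $f$ that is also normal to the umbilical fibres of $\Psi_1$. Its shape operator $a_1A+a_2B$ is thus a multiple of the identity on $TN'=\mathbb RX\oplus\mathbb Re\oplus\mathcal V'$. But $\lambda\ne0$ forces $a_1=0$, and then $\kappa\ne0$ forces $a_2=0$, a contradiction.

Hence $d=p-1$. So $i_1$ is a local isometry and $G$ maps into $\mathbb Q_{\tilde c}^{n+3}$. The normal spaces of $G$ are those of $f$, and its second fundamental form is the restriction of $\alpha$.

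This form is adapted to $N'=(I\times_{\rho_3}J)\times_{\bar\rho}M'$. By Step 1, $G$ maps each fibre $M'$ into a spherical submanifold of dimension $n-1$. A second application of Nölker's theorem gives
$$G=\Psi_2\circ(g\times i_2),\qquad g\colon I\times_{\rho_3}J\to D^4,\qquad i_2\colon M'\to\mathbb Q^{n-1}_{\bar c},\qquad\bar\rho=\sigma_2\circ g .$$
After shrinking, the local isometries $i_1$ and $i_2$ are isometries onto open subsets. This is (iii). ∎

The proof of the Theorem is complete.

## 6. Complements

### The third case does not reduce to the others

As stated in [4], on no open subset of $N_2$ is $f$ of the form (i) or (ii). Form (i) would make $\alpha$ adapted. In form (ii), the shape operator of $H$ has rank at most one by the Gauss equation. So there would be an orthonormal normal basis with one shape operator adapted and the other of rank at most one. But $\pm\nu$ are the only unit normals with adapted shape operator, and $A$ has rank two.

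The same argument applies to the surface $g$ in Proposition 3, whose shape operators are the restrictions of $A$ and $B$ to $\operatorname{span}\{X,e\}$.

### An explicit example

Dajczer and Tojeiro ask, after the statement of their theorem, for an explicit surface $g$ of this kind. Let $d\theta^2$ be the metric of the unit sphere $\mathbb S^{n-1}\subset\mathbb R^n$. Take $N=L\times_{1/y}M$, where
$$L=\big((2,\infty),\ dy^2/y^2\big),\qquad M=\big((0,1)\times\mathbb S^{n-1},\ dt^2+\tfrac14t^2d\theta^2\big).$$
Substitute $t=e^v\tanh u$ and $y=e^v/\cosh u$. Then $0<\sinh u=t/y<\frac12$, and the metric of $N$ becomes
$$du^2+\cosh^2u\,dv^2+\tfrac14\sinh^2u\,d\theta^2 .$$
Hence
$$f=\big(\cosh u\cos v,\ \cosh u\sin v,\ \psi(u),\ \tfrac12\sinh u\;\theta\big),\qquad \psi(u)=\tfrac12\int_0^u\sqrt{3-5\sinh^2r}\,dr,$$
is an isometric immersion of $N$ into $\mathbb R^{n+3}$.

Its second fundamental form is diagonal for the splitting $\mathbb R\partial_u\oplus\mathbb R\partial_v\oplus T\mathbb S^{n-1}$, with principal normals $\zeta_1,\zeta_2,\zeta_3$. A plane spanned by vectors from two different summands has curvature $-1$. So $N$ has no flat points, and $\langle\zeta_i,\zeta_j\rangle=-1$ for $i\neq j$.

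No two of the $\zeta_i$ are parallel. Indeed, if $\zeta_i=r\zeta_j$, pairing with the third gives $r=1$, and then $|\zeta_i|^2=-1$. Every unit normal therefore has a shape operator of rank at least two, so $N_1$ is empty.

Also $\zeta_1\ne\zeta_2$, and $\partial_v=t\partial_t+y\partial_y$ is parallel to neither of the orthogonal vectors $\partial_t,\partial_y$. Hence $\alpha(\partial_y,\partial_t)\neq0$, so $N_0$ is empty. Thus $N=N_2$, and
$$g(y,t)=\big(\cosh u\cos v,\ \cosh u\sin v,\ \psi(u),\ \tfrac12\sinh u\big)\in\mathbb R^4$$
is a surface of the required kind.

### Hypersurfaces

The companion result [4, Theorem 16] says that in codimension one, if $n\ge2$ and $\mathcal R$ vanishes nowhere, then $f$ is a warped product of isometric immersions. It also follows from (2), which now reads $AY\wedge AV=SY\wedge V$.

Suppose $A$ is not adapted at some point, and take $Y$ with $AY\notin\mathcal H$. If $SY\neq0$, then $AY\in\operatorname{span}\{SY,V\}$ for every $V\ne0$. This forces $AY\in\mathbb R\,SY\subset\mathcal H$, a contradiction. Such $Y$ are dense, so $S=0$. Then $A$ has rank one and $\mathcal R=0$, contrary to hypothesis. So $A$ is adapted everywhere, and Nölker's theorem applies.
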